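\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof of Fast Distance Queries \\ for Goal-Oriented Detailed Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ahrens, Henke, Rabenstein, and Vygen showed how to preprocess a layered grid graph, with edge
costs depending on direction, layer, and rectangular region, so that the distance from any vertex
to a given target set can be retrieved in logarithmic time. We give a simpler proof of their
theorem, with the same trade-off between preprocessing time and query time. One exchange argument
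shows that a shortest path can be assumed to jump from grid line to grid line. Their shortest path
algorithm with function-valued labels can then be replaced by independent runs of the ordinary
Dijkstra algorithm, one for each strip of the grid and each slope.
\end{abstract}

\section{Introduction}

A detailed router for VLSI chips spends most of its time searching for shortest paths in very
large subgraphs of a three-dimensional grid. Dijkstra's algorithm \cite{Dijkstra} becomes much
faster on these graphs when it is guided by a lower bound on the remaining distance to the
targets \cite{HNR}. The distance in the complete grid is a natural choice. It ignores the obstacles,
but it can reflect the different prices of layers, directions, and regions. Since the search asks
for this bound at every vertex it labels, each request must be answered quickly.

Ahrens, Henke, Rabenstein, and Vygen \cite{AHRV} gave a data structure that answers such requests in
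logarithmic time. In this paper we derive their bounds from a simpler construction with a short
correctness proof.

\subsection{Problem statement}

We use the \emph{general model} of \cite{AHRV}. Write $[l]=\{1,\dots,l\}$ for the set of layers. The
graph $G$ has vertex set $V=\Z\times\Z\times[l]$, and two vertices are adjacent if their
$\ell_1$-distance is~$1$. An edge is \emph{horizontal}, \emph{vertical}, or a \emph{via} according to
whether it changes the first, second, or third coordinate.

The input contains integers $\xi^1\le\dots\le\xi^p$ and $\upsilon^1\le\dots\le\upsilon^q$, where no
value occurs three times in the same sequence. Put $\xi^0=\upsilon^0=-\infty$ and
$\xi^{p+1}=\upsilon^{q+1}=\infty$. The \emph{tiles} are the closed planar regions
$[\xi^i,\xi^{i+1}]\times[\upsilon^j,\upsilon^{j+1}]$ for $0\le i\le p$ and $0\le j\le q$. Each tile has
positive prices $c_z^{ij\leftrightarrow}$ and $c_z^{ij\updownarrow}$ for horizontal and vertical edges
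on layer $z$, and $c^{ij}_{z,z+1}$ for vias between layers $z$ and $z+1$. The cost $c(e)$ of an edge $e$
is the lowest price for it among the tiles that contain its projection to the plane. Let $k$ count
the distinct numbers among all $c_z^{ij\leftrightarrow}$ and $c_z^{ij\updownarrow}$, and let
\[
  K:=\min\{k,\,(p+q+1)l\}.
\]
The case $p=q=0$ is called the \emph{simple model}.

The target set $T\subseteq V$ is a union of $t\ge1$ axis-parallel rectangles with integer corners, each
on one layer. It is \emph{consistent} with the tiles if all corners have coordinates of the form
$(\xi^i,\upsilon^j)$. Our task is to preprocess the input so that we can return
\[
  \pi(s):=\dist_{(G,c)}(s,T)
\]
for any query vertex $s\in V$. Arithmetic operations and comparisons take constant time. Logarithms
in running times are taken to be at least $1$, and $\min\emptyset=\infty$.

\subsection{Previous work and our results}

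Peyer, Rautenbach, and Vygen \cite{PRV} subdivided the tiles along the sides of the targets and
described $\pi$ on each resulting piece as a minimum of $k^2$ affine functions. Ahrens et al.\
\cite[Theorem~14 and Corollary~15]{AHRV} improved on this with the trade-off in the second row of
Table~\ref{tab:overview}. We prove exactly these bounds, for every $0<\epsilon\le1$; see
Corollary~\ref{cor:main}. The same construction gives the last row, which has a separate proof in
\cite{AHRV}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llll}
Model & Preprocessing time & Query time & Due to \\
\hline
general & $O((p+t)(q+t)lk^4\log(p+q+l+t))$ & $O(\log(p+q+t)+k^2)$ & \cite{PRV} \\
general & $O((p+t)(q+t)Kl^{1+\epsilon}\frac1\epsilon\log(p+q+l+t))$
        & $O(\log(p+q+t)+\frac1\epsilon\log(k+l))$ & \cite[Cor.~15]{AHRV} \\
simple  & $O(t^2l^3\log l)$ & $O(\log(t+l))$ & \cite[Thm.~7]{AHRV}
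\end{tabular}
\caption{Known bounds for evaluating $\pi$. The last two rows are proved in this paper.}
\label{tab:overview}
\end{table}

Most of the work in \cite{AHRV}, whose proof is the only one we know, goes into computing $\pi$ on the
sides of the tiles. This is done by a variant of Dijkstra's algorithm whose labels are affine
functions. Every side maintains a lower envelope in a search tree, dominated functions are deleted,
and heap keys may increase. Correctness and the number of iterations then need their own analysis
\cite[Lemmas~9--12 and Theorem~13]{AHRV}.

We avoid all of this by changing the order of the computation. After proving that shortest paths
consist of jumps between grid lines (Section~\ref{sec:jumps}), we first compute $\pi$ at the crossings
of these lines. With these values known, functions that belong to different strips or have different
slopes no longer interact. A function of known slope is a single number, so the ordinary Dijkstra
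algorithm finishes the job (Section~\ref{sec:lines}). To answer queries, we round the query layer to
multiples of powers of $\lceil l^\epsilon\rceil$ (Section~\ref{sec:queries}). This replaces the
arborescence of layer ranges and the three families of data structures in \cite{AHRV}.

Several ideas are taken from earlier work. From \cite{AHRV} we keep the plan of treating the sides of
the tiles before their interiors, the count of the slopes, and the use of layer ranges on several
scales. Describing $\pi$ by affine functions with few slopes goes back to \cite{PRV}. Sliding a path
onto grid lines is the idea of Hanan \cite{Hanan}, and Lemma~\ref{lem:jumps} is a relative of
\cite[Lemmas~1 and~8]{AHRV}; for rectilinear paths in weighted regions see also \cite{CIW}.
Lemma~\ref{lem:hubs} is in the spirit of the multilevel range structures of Bentley and Maurer
\cite{BM} and of hub labels \cite{CHKZ}. Apart from Dijkstra's algorithm, the only results we use
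without proof are half-space intersection and planar point location (Theorem~\ref{thm:envelope}),
both of which \cite{AHRV} also uses.

\section{Shortest paths consisting of jumps}
\label{sec:jumps}

Let $X$ be the set consisting of $\xi^1,\dots,\xi^p$ and the x-coordinates of the corners of the target
rectangles. Define $Y$ likewise for the y-coordinates. A \emph{gap} of $X$ is a connected component $I$
of $\R\setminus X$, and $\bar I$ denotes its closure. Everything we say about $X$ also holds for $Y$,
with horizontal and vertical exchanged.

\begin{lemma}\label{lem:costs}
Let $I$ be a gap of $X$.
\begin{enumerate}
\item[(a)] If a vertex of $T$ or a non-horizontal edge is translated from an x-coordinate in $I$ to an
integer x-coordinate in $\bar I$, then the vertex remains in $T$, and the cost of the edge does not
increase.
\item[(b)] For each $u=(y,z)$, all horizontal edges in $\bar I\times\{u\}$ have the same cost $a_I(u)$.
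The function $a_I$ takes at most $K$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
The x-range of a tile or of a target rectangle is a closed interval whose finite ends lie in~$X$. If it
meets $I$, it therefore contains $\bar I$. This gives (a). It also shows that the x-range
$[\xi^i,\xi^{i+1}]$ contains that of an edge in (b) if and only if it contains $\bar I$, which happens
for exactly one $i$. So the cost of the edge depends only on $u$, and it is one of the at most
$\min\{k,(q+1)l\}$ numbers $c_z^{ij\leftrightarrow}$ with this $i$.
\end{proof}

A \emph{horizontal jump} from a vertex $v$ is the straight path that leaves $v$ to the east or to the
west and stops at the next vertex with x-coordinate in $X$, if there is one. \emph{Vertical jumps} are
defined in the same way from $Y$, and every single via is a jump as well. Thus at most six jumps
start at any vertex. All edges of a jump have the same cost, by Lemma~\ref{lem:costs}(b). A \emph{jump
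walk} is a concatenation of zero or more jumps.

\begin{lemma}\label{lem:jumps}
From every vertex, some shortest path to $T$ is a jump walk.
\end{lemma}

\begin{proof}
Let $\delta(v)$ be the minimum cost of a jump walk from $v$ to $T$. It exists because jumps from $v$
reach only finitely many vertices, among them the corners of the target rectangles. We show that
\begin{equation}\label{eq:edge}
  \delta(v)\le c(e)+\delta(w)\qquad\text{for every edge } e=\{v,w\}.
\end{equation}
As $\delta$ vanishes on $T$, summing \eqref{eq:edge} along a shortest path then gives $\delta\le\pi$.

If the step from $v$ to $w$ is a jump, \eqref{eq:edge} is clear. Otherwise we may assume by symmetry that
$e$ is horizontal and that the x-coordinate $x_w$ of $w$ lies in a gap $I$ of $X$. Then $x_v\in\bar I$.
Take a cheapest jump walk from $w$ to $T$, and let $Q$ be its longest initial part without a horizontal
jump. For an integer $x\in\bar I$, let $Q_x$ be the translate of $Q$ to the x-coordinate $x$. This is
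again a jump walk, and $c(Q_x)\le c(Q)$ by Lemma~\ref{lem:costs}(a).

If $Q$ is the whole walk, then $Q_{x_v}$ leads from $v$ to $T$, and $\delta(v)\le\delta(w)$. If not, $Q$ is
followed by a jump from some vertex $(x_w,u)$ to $(\xi,u)$, where $\xi$ is an end of $I$. Hence
\[
  \delta(w)=c(Q)+a_I(u)\,|x_w-\xi|+\delta(\xi,u).
\]
There are two ways to get from $v$ to $(\xi,u)$: follow $Q_{x_v}$ and then jump to the x-coordinate $\xi$,
or jump there first and then follow $Q_\xi$. (The jump is omitted if $x_v=\xi$.) The edges of the jump
cost $a_I(u)$ in the first case and $c(e)$ in the second. Since $|x_v-\xi|\le|x_w-\xi|+1$, we obtain
\[
  \delta(v)\le c(Q)+\min\{a_I(u),c(e)\}\,(|x_w-\xi|+1)+\delta(\xi,u)\le\delta(w)+c(e).\qedhere
\]
\end{proof}

\section{Distances on the grid lines}
\label{sec:lines}

Partition $\Z$ into the \emph{classes} of $X$: the sets $\{\xi\}$ for $\xi\in X$ and the nonempty sets
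$I\cap\Z$ for the gaps $I$. A \emph{cell} is the product of a class of $X$ and a class of $Y$. By
Lemma~\ref{lem:costs}, the vertices of one cell on one layer agree in whether they belong to $T$, and in
the cost of the incident edge in each direction. We record these data in the \emph{cell table}. Once
$X$ and $Y$ are sorted and the corners of the rectangles are located in them, the table can be filled
in $O(t+|X||Y|l)$ time. Indeed, an edge lies in at most nine tiles, and two-dimensional prefix sums,
with four entries $\pm1$ per rectangle, count the rectangles that cover each cell on each layer.

\begin{theorem}\label{thm:lines}
Given the cell table, one can compute in total time $O(|X||Y|Kl\log(|X||Y|l))$, for every class $A$ of
$X$ and every $u\in Y\times[l]$, at most $2K+1$ affine functions whose minimum is $\pi(x,u)$ for all
$x\in A$. The same holds with $X$ and $Y$ exchanged.
\end{theorem}

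\begin{proof}
A jump that starts in $X\times Y\times[l]$ also ends there, so the jumps form a graph of maximum degree
at most six on this set. By Lemma~\ref{lem:jumps}, one run of Dijkstra's algorithm from the targets in
this graph computes $\pi$ on $X\times Y\times[l]$. This settles the classes $\{\xi\}$ with $\xi\in X$.

Now let $A=I\cap\Z$ for a gap $I$, and let $U=Y\times[l]$. For $x\in A$, the non-horizontal jumps that
start in $\{x\}\times U$ form a weighted graph $H$ on $U$, which does not depend on $x$ by
Lemma~\ref{lem:costs}(a). The \emph{exits} at $u'\in U$ are the functions
\[
  x\mapsto a_I(u')\,|x-\xi|+\pi(\xi,u')\qquad\text{for the finite ends $\xi$ of $I$},
\]
together with the zero function if $A\times\{u'\}\subseteq T$. They are already known, and they are affine
on $A$. For $x\in A$ and $u\in U$ we have
\begin{equation}\label{eq:exits}
  \pi(x,u)=\min\{\dist_H(u,u')+f(x)\mid u'\in U,\ f\text{ an exit at }u'\}.
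\end{equation}
Indeed, every term is the cost of a walk from $(x,u)$ to $T$. Conversely, the path of
Lemma~\ref{lem:jumps} follows $H$ until it ends or makes its first horizontal jump.

By Lemma~\ref{lem:costs}(b), the exits have at most $2K+1$ different slopes. Grouping the terms of
\eqref{eq:exits} by slope gives $\pi(x,u)=\min_\sigma\,(\sigma x+\beta_\sigma(u))$, where
\[
  \beta_\sigma(u):=\min\{\dist_H(u,u')+\beta\mid u'\in U,\ x\mapsto\sigma x+\beta\text{ is an exit at }u'\}.
\]
For each slope $\sigma$, one run of Dijkstra's algorithm in $H$, with the numbers $\beta$ as initial labels,
yields $\beta_\sigma(u)$ for all $u$. (Negative initial labels do no harm.) Altogether we make $O(|X|K)$
such runs, each in a graph with $|Y|l$ vertices and maximum degree at most four.
\end{proof}

\section{Logarithmic query time}
\label{sec:queries}

We need the following classical fact from computational geometry.

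\begin{theorem}[\cite{PM,Kirkpatrick,EGS}]\label{thm:envelope}
Any $n$ affine functions on $\R^2$ can be preprocessed in $O(n\log n)$ time so that their minimum at a
query point can be found in $O(\log n)$ time.
\end{theorem}

To see this, intersect the $n$ half-spaces below the graphs of the functions, which takes $O(n\log n)$
time \cite{PM}. The facets project to a convex subdivision of the plane with $O(n)$ edges, and on each
region one known function is minimal. Point location in such a subdivision takes $O(\log n)$ time
after $O(n\log n)$ preprocessing \cite{Kirkpatrick,EGS}.

The next lemma lets different query layers share these data structures.

\begin{lemma}\label{lem:hubs}
Let $0<\epsilon\le1$ and $h_1\le\dots\le h_l$, and let each of $\psi_1,\dots,\psi_l$ be given as the minimum
of at most $n$ affine functions on $\R^2$. After $O(nl^{1+\epsilon}\frac1\epsilon\log(nl))$ preprocessing
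time, one can compute
\begin{equation}\label{eq:layers}
  \min_{m\in[l]}\ \bigl(|h_z-h_m|+\psi_m(x,y)\bigr)
\end{equation}
for any $(x,y)\in\R^2$ and $z\in[l]$ in $O(\frac1\epsilon\log(nl))$ time.
\end{lemma}

\begin{proof}
Let $d=\lceil l^\epsilon\rceil$ and $r=\lceil1/\epsilon\rceil$, so that $d^r\ge l$. For $0\le i<r$, call
$g\in[l]$ an \emph{$i$-hub} if it is divisible by $d^i$. For every $i$-hub $g$, apply
Theorem~\ref{thm:envelope} to
\[
  \Psi_{i,g}:=\min\{\,|h_g-h_m|+\psi_m\mid m\in[l],\ |g-m|<d^{i+1}\}.
\]
There are at most $l/d^i$ such hubs, and each involves at most $\min\{2d^{i+1},l\}\,n$ affine functions.
The total time is therefore $O(rdln\log(nl))$, as claimed.

Given $(x,y,z)$, take for every $i$ the largest $i$-hub $g\le z$ and the smallest $i$-hub $g\ge z$, as far
as they exist. Return the least of the at most $2r$ values $|h_z-h_g|+\Psi_{i,g}(x,y)$. By the triangle
inequality, none of them is smaller than \eqref{eq:layers}. Conversely, let $m$ attain
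\eqref{eq:layers}, and let $i\ge0$ be minimal with $|z-m|<d^{i+1}$. Then $i<r$, and the range from $z$ to
$m$ contains at least $d^i$ layers, so it contains an $i$-hub. The one closest to $z$, say $g$, is among
the hubs we took. It satisfies $|g-m|<d^{i+1}$ and $|h_z-h_g|+|h_g-h_m|=|h_z-h_m|$, so its value is at
most \eqref{eq:layers}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $0<\epsilon\le1$. Given the cell table, one can build in
$O(|X||Y|Kl^{1+\epsilon}\frac1\epsilon\log(|X||Y|l))$ time a data structure that returns $\pi(s)$ for any
$s\in V$ in $O(\log(|X||Y|)+\frac1\epsilon\log(Kl))$ time.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:lines}, and fix a cell $A\times B$. Let $h_z$ be the cost of the via path from layer
$1$ to layer $z$ in this cell. For $(x,y)\in A\times B$ and $m\in[l]$, put $\psi_m(x,y)=0$ if $(x,y,m)\in T$.
Otherwise let $\psi_m(x,y)$ be the minimum of $c(J)+\pi(w)$ over the at most four horizontal and vertical
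jumps $J$ from $(x,y,m)$, where $w$ is the end of $J$. Then $\pi(x,y,z)$ equals \eqref{eq:layers}: every
finite term is the cost of a walk to $T$, and after its initial vias the path of Lemma~\ref{lem:jumps}
either ends or makes one of these jumps.

Consider the jump to the north. It exists for all points of the cell or for none, and it ends in
$(x,\upsilon,m)$, where $\upsilon\in Y$ depends only on $B$. Its cost is $b\,(\upsilon-y)$ for an entry $b$ of
the cell table, and Theorem~\ref{thm:lines} gives $\pi(x,\upsilon,m)$ as a minimum of at most $2K+1$ affine
functions of $x\in A$. The other three directions are symmetric. Hence, on the cell, $\psi_m$ is the
minimum of at most $n=8K+4$ known affine functions.

We apply Lemma~\ref{lem:hubs} to each of the $O(|X||Y|)$ cells. Since $K\le(2|X|+2|Y|+1)l$, we have
$\log(nl)=O(\log(|X||Y|l))$, and the preprocessing bound follows. A query finds its cell by binary
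search in $X$ and $Y$ and then asks the data structure of that cell.
\end{proof}

\begin{corollary}[{\cite[Theorem~14 and Corollary~15]{AHRV}}]\label{cor:main}
For every $0<\epsilon\le1$, after a preprocessing time of
\[
  O\bigl((p+t)(q+t)\min\{k,(p+q+1)l\}\,l^{1+\epsilon}\tfrac1\epsilon\log(p+q+l+t)\bigr),
\]
one can compute $\dist_{(G,c)}(s,T)$ for any $s\in V$ in time
\[
  O\bigl(\log(p+q+t)+\tfrac1\epsilon\log(k+l)\bigr).
\]
If $T$ is consistent and its rectangles are given by the indices of their corners, then $t$ can be
deleted from both bounds, apart from the $O(t)$ time for reading the rectangles.
\end{corollary}

\begin{proof}
Sort the coordinates in $O((p+q+t)\log(p+q+t))$ time, fill the cell table, and apply
Theorem~\ref{thm:main} with $|X|\le p+2t$, $|Y|\le q+2t$, and $K\le k$. In the consistent case no sorting
is needed, and we have $|X|\le p$ and $|Y|\le q$.
\end{proof}

We finish with the simple model, where $K\le l$ and $|X|,|Y|\le2t$. Here costs are invariant under
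translations of the plane. All horizontal steps of a path can thus be replaced, at no extra cost, by
one straight run placed where the cheapest of them was, and then the same can be done with the
vertical steps. So in each graph in the proof of Theorem~\ref{thm:lines}, any two vertices are joined by
a shortest path with at most five straight pieces. Each Dijkstra run can therefore be replaced by five
linear-time rounds, where a round relaxes the edges along every line in order, once in each
direction. Theorem~\ref{thm:lines} then needs only $O(t^2l^2)$ time. We obtain preprocessing time
$O(t^2l^{2+\epsilon}\frac1\epsilon\log l)$ and query time $O(\log t+\frac1\epsilon\log l)$, as remarked at
the end of \cite[Section~4]{AHRV}. The choice $\epsilon=1$ gives the last row of Table~\ref{tab:overview}.

\end{document}
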